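# Lefschetz properties and generic initial ideals: a short proof of the Ahn–Cho–Park theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahn, Cho and Park characterized the weak Lefschetz, strong Lefschetz and strong Stanley properties of an Artinian algebra by the minimal generators of its generic initial ideal. They deduced uniqueness theorems in three variables. We give a short proof from the definitions. Set the last variable equal to 1 in the standard monomials of degree $d$, and call the resulting set $S_d$. The rank of a power of a general linear form from degree $e$ to degree $d$ is $|S_e\cap S_d|$. So the strong Lefschetz property says that the sets $S_d$ are totally ordered by inclusion, and the strong Stanley property says that their sequence is a palindrome. Each theorem then takes a few lines.

## 1. The theorems

Let $k$ be a field of characteristic $0$ and $R=k[x_1,\dots,x_n]$. The case $n=1$ is trivial, so assume $n\ge2$, and write $y=x_{n-1}$ and $z=x_n$. Let $I\subsetneq R$ be a homogeneous ideal such that $A=R/I$ is Artinian. Put $h_d=\dim_k A_d$ for $d\in\mathbb Z$, and $t=\max\{d:h_d\ne0\}$.

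For a linear form $\ell$ and integers $e\le d$, consider the multiplication map
$$\ell^{d-e}\colon A_e\to A_d .$$
The algebra $A$ has

- the *weak Lefschetz property* (WLP) if, for some $\ell$, these maps have maximal rank whenever $d=e+1$;
- the *strong Lefschetz property* (SLP) if, for some $\ell$, they all have maximal rank;
- the *strong Stanley property* (SSP) if, for some $\ell$, they are bijective whenever $e+d=t$.

Let $\rho(e,d)$ be the largest rank of this map as $\ell$ varies. Each maximum is attained on a nonempty Zariski open set, and only finitely many are nonzero. Hence a general $\ell$ attains them all, and the three properties can be tested on it. The *first reduction number* $r$ is the top degree of $A/\ell A$ for such an $\ell$.

We use the reverse lexicographic order: of two monomials of equal degree, the larger has the smaller exponent in the last variable where they differ. Let $J=\operatorname{gin}(I)$ be the initial ideal of $I$ after a general linear change of coordinates. A monomial is *standard* if it is not in $J$.

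The letters $u,v$ always denote monomials in $x_1,\dots,x_{n-1}$, and $|u|$ is the degree of $u$. Put
$$U=\{u: u\notin J\},\qquad f(u)=\min\{s\ge0: uz^s\in J\}.$$

**Theorem 1** ([ACP, Proposition 3.4, Theorems 3.7 and 3.10]). *The minimal generators of $J$ divisible by $z$ are the monomials $uz^{f(u)}$ with $u\in U$. Moreover:*

*(a) $A$ has the WLP if and only if $|u|+f(u)\ge r+1$ for all $u\in U$.*

*(b) $A$ has the SLP if and only if $f(u)\ge f(y^{|u|+1})+1$ for all $u\in U$.*

*(c) $A$ has the SSP if and only if $f(u)=t-2|u|+1$ for all $u\in U$.*

In [ACP], the function $f$ is called $f_n$, and the set of exponent vectors of $U$ is called $J_{n-1}$. The SLP criterion there lists the inequalities of both (a) and (b). That version follows from Theorem 1 because the SLP implies the WLP. The shorter form (b) is also stated in [CP, Proposition 1.5].

**Theorem 2.** *Let $R=k[x,y,z]$. For $a,b,c\ge0$ put $e=a+b$ and $d=a+b+c$. With no Lefschetz hypothesis,*
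$$x^ay^bz^c\notin J\iff a<\rho(e,d)-\rho(e-1,d).\tag{1}$$
*If $A$ has the SLP or the SSP, then $J$ is determined by the Hilbert function:*
$$x^ay^bz^c\notin J\iff a+h_{e-1}<\min(h_e,h_d).\tag{2}$$
*If $A$ has the WLP, then (2) holds for $c=0$. In that case the Hilbert function determines the minimal generators of $J$ not divisible by $z$, and determines $J_d$ for $d\le r$.*

The graded Betti numbers of $I$ determine the Hilbert function. So Theorem 2 contains the uniqueness results [ACP, Propositions 4.5, 4.6 and 4.8]. The results of [ACP] on the Betti numbers of $J$ are derived in Section 5.

## 2. Earlier proofs and what is new

The original proof of Theorem 1 rests on four outside results:

- Galligo's theorem [Ga];
- Wiebe's transfer of the Lefschetz properties to $R/J$ [W];
- a theorem of Hoa and Trung on reduction numbers;
- a recursive description of all minimal generators of $J$.

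It treats the three properties separately, using colon ideals and, for the SLP, induction on the power of $z$. The three-variable results for the WLP and SLP also use the Eliahou–Kervaire formula, Green's cancellation principle and a descending induction on Betti numbers.

The best later treatments I know are the following.

- **Harima and Wachi** [HW, Section 2] decompose the standard monomials into chains $u,uz,uz^2,\dots$ and express the WLP and SLP by conditions on their endpoints. They show that in three variables the SLP forces $J$ to be *almost revlex*, and hence determined by the Hilbert function. They use Wiebe's results, a recursive characterization of almost revlex ideals, and the uniqueness of such ideals.
- **Cho and Park** [CP, Proposition 2.6] independently prove the same result and its converse, taking Theorem 1 as an input.
- **Constantinescu** [Co, Section 4] proves results on maximal Betti numbers. They imply that in three variables, under the WLP, the Hilbert function determines the Betti numbers of $J$.
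- **V. D. Trung** [T, Section 2] transfers the SLP to $R/J$ and counts the chains that start in one degree and reach another. He then classifies the strongly stable ideals with the SLP that have a given hyperplane section and Hilbert function. Uniqueness in three variables is a special case.

All of these take the strong stability of $J$ as known.

**What is new here is the proof.** It rests on the single identity $\rho(e,d)=|S_e\cap S_d|$, which holds for $A$ itself without any Lefschetz hypothesis. This turns all three properties into inclusions or equalities of sets. There is no transfer to $R/J$, no colon ideal, no induction on degrees, exponents or variables, and no theory of almost revlex ideals. Strong stability is obtained by applying one derivation. Thus Sections 3 and 4 prove both theorems from linear algebra and the division algorithm, without citing even Galligo's theorem. I have not seen the unconditional formula (1) stated elsewhere.

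Several ingredients have precedents. The property of the order used in Lemma 4 goes back to Bayer and Stillman [BS] and underlies [W]. The sets $S_d$ are the cross-sections of the chains of [HW]. The difference of ranks in (1) is the count made under the SLP in [T, Lemma 2.3]. The proof of Lemma 3 is an infinitesimal form of Borel-fixedness, and I claim no priority for that idea.

## 3. Two lemmas

**Lemma 3** (strong stability, Galligo). *If $m\in J$ is a monomial, $x_j\mid m$ and $i<j$, then $x_im/x_j\in J$. Equivalently, a standard monomial stays standard when one of its factors is replaced by a later variable.*

*Proof.* Let $K=k(g_{pq})$ be the field of rational functions in $n^2$ indeterminates, and put $L_p=\sum_q g_{pq}x_q$. Let $d=\deg m$, and let $V$ be the $K$-span of the forms $F(L_1,\dots,L_n)$ with $F\in I_d$. A row reduction over $K$ remains valid for general values of the $g_{pq}$ in $k$. So the monomials of $J_d$ are exactly the leading monomials of the nonzero elements of $V$.

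The derivation
$$D=x_i\frac{\partial}{\partial x_j}-\sum_p g_{pj}\frac{\partial}{\partial g_{pi}}$$
satisfies $DL_p=x_ig_{pj}-g_{pj}x_i=0$ for every $p$. It therefore kills the forms spanning $V$. Since $D(K)\subseteq K$, we get $D(V)\subseteq V$.

Take $G\in V$ with leading term $m$, and put $m'=x_im/x_j$. The leading term of $x_i\,\partial G/\partial x_j$ is $\alpha m'$, where $\alpha$ is the exponent of $x_j$ in $m$. Here $\alpha\neq0$ in $k$ because the characteristic is $0$. The other part of $D$ acts only on the coefficients of $G$, so it contributes only monomials $\le m<m'$. Hence $m'$ is the leading monomial of $DG\in V$. ∎

For $d\in\mathbb Z$ define
$$S_d=\{u:\ |u|\le d<|u|+f(u)\}\subseteq U.$$
The standard monomials of degree $d$ are the $uz^{d-|u|}$ with $u\in S_d$, so $|S_d|=h_d$. Directly from the definition,
$$S_e\cap S_d=\{u\in S_d:|u|\le e\}\qquad(e\le d).\tag{3}$$

**Lemma 4.** *For $e\le d$ we have $\rho(e,d)=|S_e\cap S_d|$. Hence, for general $\ell$, the map $\ell^{d-e}\colon A_e\to A_d$ is injective if and only if $S_e\subseteq S_d$, and surjective if and only if $S_e\supseteq S_d$.*

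*Proof.* After a general change of coordinates, $J$ is the initial ideal of $I$ and $z$ attains all the ranks $\rho(e,d)$. The standard monomials then form a basis of $A$. Every monomial is congruent modulo $I$ to a combination of standard monomials of the same degree that are no larger than it.

The image of $z^{d-e}\colon A_e\to A_d$ is spanned by the monomials of degree $d$ divisible by $z^{d-e}$. These are smaller than all other monomials of degree $d$. So the standard ones among them form a basis of the image. By (3), their number is $|S_e\cap S_d|$. ∎

## 4. Proofs of the theorems

### Proof of Theorem 1

A minimal generator $uz^s$ with $s\ge1$ must have $u\in U$ and $s=f(u)$. Conversely, let $m=uz^{f(u)}$ with $u\in U$. Then $m/z$ is standard. By Lemma 3, so is $m/x_i$ for every $x_i$ dividing $u$. Hence $m$ is a minimal generator.

**(a)** For general $\ell$, the map $\ell\colon A_{d-1}\to A_d$ fails to be surjective exactly when $0\le d\le r$. By Lemma 4, it fails to be injective exactly when $S_{d-1}\not\subseteq S_d$, that is, when $d=|u|+f(u)$ for some $u\in U$. The WLP says that these two failures never occur for the same $d$.

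**(b)** By Lemma 4, the SLP says that any two of the sets $S_d$ are comparable under inclusion.

Suppose $f(y^{|u|+1})\ge f(u)$ for some $u\in U$. Then $S_{|u|}$ and $S_{|u|+f(u)}$ are incomparable: $u$ lies only in the first, and $y^{|u|+1}$ lies only in the second.

Conversely, suppose $e<d$, $u\in S_e\setminus S_d$ and $v\in S_d\setminus S_e$. Then $|u|\le e<|v|$ and $|u|+f(u)\le d$. In the standard monomial $vz^{d-|v|}$, replace $|u|+1$ of the factors of $v$ by $y$ and the others by $z$. By Lemma 3, the result $y^{|u|+1}z^{d-|u|-1}$ is standard. Hence
$$f(y^{|u|+1})\ge d-|u|\ge f(u).$$

**(c)** By Lemma 4, the SSP says that $S_d=S_{t-d}$ for all $d$. Equivalently, for each $u\in U$, the nonempty integer interval
$$\{d:u\in S_d\}=\bigl[\,|u|,\ |u|+f(u)-1\,\bigr]$$
is invariant under $d\mapsto t-d$. This holds exactly when its endpoints sum to $t$, that is, when $f(u)=t-2|u|+1$. ∎

### Proof of Theorem 2

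By Lemma 4 and (3), the set $S_d$ has exactly $\rho(e,d)-\rho(e-1,d)$ elements of degree $e$. By Lemma 3, they form an initial segment of the list $y^e,\ xy^{e-1},\ \dots,\ x^e$. This proves (1).

Under the SLP, the inequality in (1) reads
$$a<\min(h_e,h_d)-\min(h_{e-1},h_d).$$
If $h_{e-1}\le h_d$, this is the inequality in (2). Otherwise both inequalities are false. This proves (2) under the SLP. The SSP implies the SLP, because under Theorem 1(c) the value $f(y^{|u|+1})$ is either $0$ or $f(u)-2$.

For $c=0$, only $\rho(d,d)=h_d$ and $\rho(d-1,d)$ occur in (1), so the WLP suffices. The Hilbert function then determines $J\cap k[x,y]$, and hence the minimal generators not divisible by $z$. By Theorem 1(a), all other minimal generators have degree greater than $r$. ∎

## 5. Betti numbers and other corollaries

The remaining conclusions of [ACP] follow from two counts, both given by Lemma 4:
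$$\#\{u\in U:|u|=d\}=|S_d\setminus S_{d-1}|=h_d-\rho(d-1,d),\tag{4}$$
$$\#\{u\in U:|u|+f(u)=d\}=|S_{d-1}\setminus S_d|=h_{d-1}-\rho(d-1,d).\tag{5}$$
The number in (4) is $\dim_k(A/\ell A)_d$ for general $\ell$. So the degrees occurring in $U$ are exactly $0,\dots,r$.

To pass from generators to Betti numbers we use, as [ACP] does, the Eliahou–Kervaire formula [EK]. For a strongly stable ideal $J$ it states that
$$\beta_{i,i+d}(J)=\sum_m\binom{\max(m)-1}{i}.$$
Here $m$ runs over the minimal generators of degree $d$, and $\max(m)$ is the largest index of a variable dividing $m$.

**Corollary 5** (contains [ACP, Proposition 3.4(3), Corollaries 3.3, 3.5 and 4.3]).

*(i) $A$ has the WLP if and only if $\beta_{n-1,n-1+d}(J)=0$ for all $d\le r$. In that case $r+1=\min\{d\ge1:h_{d-1}\ge h_d\}$.*

*(ii) For $d>r$ we have $\beta_{n-1,n-1+d}(J)=h_{d-1}-h_d$. For $d\ge r+2$ and all $i$ we have $\beta_{i,i+d}(J)=\binom{n-1}{i}(h_{d-1}-h_d)$.*

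*(iii) If $n=3$ and $A$ has the WLP, then the Hilbert function determines all graded Betti numbers of $J$.*

*Proof.* The number $\beta_{n-1,n-1+d}(J)$ counts the minimal generators of degree $d$ divisible by $z$, so it equals (5).

(i) The equivalence is Theorem 1(a). Under the WLP, the general map $\ell\colon A_{d-1}\to A_d$ is injective but not surjective for $1\le d\le r$, and surjective for $d>r$. This gives the formula for $r$.

(ii) For $d>r$ we have $\rho(d-1,d)=h_d$, so (5) gives the first formula. A minimal generator not divisible by $z$ has all its proper divisors in $U$, so its degree is at most $r+1$. This gives the second formula.

(iii) Theorem 2 determines the generators not divisible by $z$. By (5), there are $\max(h_{d-1}-h_d,0)$ other generators of degree $d$, each with $\max(m)=3$. ∎

**Corollary 6** ([ACP, Corollaries 3.11 and 4.9], the latter now for every $n$). *Let*
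$$M=\{y^{r+1}\}\cup\{y^iz^{t-2i+1}:0\le i\le r\}.$$
*If $A$ has the SSP, then $M$ consists of minimal generators of $J$. Conversely, suppose that $A$ has the WLP and has the same Hilbert function as an algebra $A'=R/I'$ with the SSP. If $M\subseteq J$, then $A$ has the SSP.*

*Proof.* By (4) and Lemma 3, $y^i\in U$ exactly when $i\le r$. So the first claim follows from Theorem 1.

For the converse, $M\subseteq J$ and Lemma 3 give $f(u)\le t-2|u|+1$ for all $u\in U$. Therefore
$$\dim_kA=\sum_{u\in U}f(u)\le\sum_{u\in U}(t-2|u|+1).$$
By (4) and the WLP, the last sum depends only on the Hilbert function. By Theorem 1(c) applied to $A'$, it equals $\dim_kA'=\dim_kA$. So equality holds for every $u$, and $A$ has the SSP. ∎

Finally, we recover the later three-variable theorem in its usual form. The ideal $J$ is *almost revlex* if it contains every monomial that is larger than a minimal generator of the same degree.

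**Corollary 7** ([HW], [CP]). *For $n=3$, the algebra $A$ has the SLP if and only if $J$ is almost revlex.*

*Proof.* Assume the SLP. Let $uz^c$ be a minimal generator of degree $d$, and let $vz^{c'}$ be a larger monomial of degree $d$. If $c'=c$, then $vz^{c'}\in J$ by Lemma 3. If $c'<c$, then $u\in S_{|u|}\setminus S_d$, so $S_d\subseteq S_{|u|}$. Since $|v|>|u|$, we get $v\notin S_d$, that is, $vz^{c'}\in J$.

Conversely, let $J$ be almost revlex and $u\in U$. The monomial $y^{|u|+1}z^{f(u)-1}$ is larger than the minimal generator $uz^{f(u)}$, so it lies in $J$. This is the condition of Theorem 1(b). ∎

## References

Statement numbers refer to the arXiv versions.

[ACP] J. Ahn, Y. H. Cho, J. P. Park, *Generic initial ideals of Artinian ideals having Lefschetz properties or the strong Stanley property*, J. Algebra 318 (2007), 589–606; arXiv:math/0610733.

[BS] D. Bayer, M. Stillman, *A criterion for detecting m-regularity*, Invent. Math. 87 (1987), 1–11.

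[Co] A. Constantinescu, *Hilbert function and Betti numbers of algebras with Lefschetz property of order m*, arXiv:0707.2330.

[CP] Y. H. Cho, J. P. Park, *Conditions for generic initial ideals to be almost reverse lexicographic*, J. Algebra 319 (2008); arXiv:0707.1365.

[EK] S. Eliahou, M. Kervaire, *Minimal resolutions of some monomial ideals*, J. Algebra 129 (1990), 1–25.

[Ga] A. Galligo, *À propos du théorème de préparation de Weierstrass*, in Fonctions de plusieurs variables complexes, Lecture Notes in Math. 409, Springer, 1974, 543–579.

[HW] T. Harima, A. Wachi, *Generic initial ideals, graded Betti numbers, and k-Lefschetz properties*, Comm. Algebra 37 (2009); arXiv:0707.2247.

[T] V. D. Trung, *When Hilbert functions determine generic initial ideals*, arXiv:2610.07799 (2026).

[W] A. Wiebe, *The Lefschetz property for componentwise linear ideals and Gotzmann ideals*, Comm. Algebra 32 (2004); arXiv:math/0307223.
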